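\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmTp}{\widetilde{\mathrm{T}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Lipschitz continuity of the time constant]{A short proof of the Lipschitz continuity of the time constant in generalized first-passage percolation}
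\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first-passage percolation on $\Z^d$ in which an edge carries a finite random weight with probability $p$ and is impassable otherwise. Cerf and Dembin \cite{CD} showed by a multi-scale renormalization that the time constant of the chemical distance is Lipschitz in $p$ away from the critical point. Can, Nakajima and Nguyen \cite{CNN} proved this for general weights, with no moment assumption, using Russo's formula and lattice animal theory. We give a short proof of their theorem, based on boxes of one fixed size, the monotone coupling and a union bound. It needs no truncation of the passage time, no differentiation in $p$ and no estimate on chemical distances.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and main result}
First-passage percolation describes the spread of a fluid through a random medium. Each edge of $\Z^d$, $d\ge2$, takes a random time to cross, and one asks how long it takes to reach a distant vertex; see \cite{ADH} for a survey. In the generalized model of \cite{GaM,CT}, some edges cannot be crossed at all.

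Let $p_c(d)$ be the critical parameter of bond percolation on $\Z^d$, and let $F$ be a distribution on $[0,\infty)$ such that
\begin{equation}\label{assume}
F(\{0\})<p_c(d).
\end{equation}
The edge weights are i.i.d.\ with law $F_p:=pF+(1-p)\delta_\infty$. We construct them for all $p$ at once. Give each edge $e$ a variable $U_e$ uniform on $[0,1]$ and a variable $\nu_e$ with law $F$, all independent. The edge $e$ is \textbf{$p$-open} if $U_e\le p$. Its weight is $\nu_e$ in that case and $\infty$ otherwise, so the passage time is
\[
\rmT_p(x,y):=\inf\{\nu(\gamma):\ \gamma\text{ is a $p$-open path from $x$ to $y$}\},\qquad \nu(\gamma):=\sum_{e\in\gamma}\nu_e .
\]
For $p>p_c(d)$, the $p$-open edges almost surely form a unique infinite cluster $\kC_p$. Let $[x]_p$ be the vertex of $\kC_p$ nearest to $x$ in $\ell^1$-distance, ties being broken by a fixed rule, and set $\rmTp_p(x,y):=\rmT_p([x]_p,[y]_p)$. By \cite{CT}, there is a \textbf{time constant} $\mu_p\in[0,\infty)$ such that
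\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\rmTp_p(0,n\eb_1)}{n}=\mu_p\qquad\text{in probability},
\end{equation}
where $\eb_1=(1,0,\dots,0)$.

Continuity of the time constant in the weight distribution was proved in \cite{Cox,CK,Kes} for finite weights, and in \cite{GMPT} when infinite weights are allowed. For the chemical distance, $F=\delta_1$, Dembin \cite{Dem} obtained a Lipschitz bound in $p$ up to a logarithmic factor. Cerf and Dembin \cite{CD} removed the logarithm and sketched an extension to general weights. Can, Nakajima and Nguyen then proved the following theorem by another method \cite[Theorem 1.2]{CNN}. Their method has since been adapted to the chemical distance on graphs of polynomial growth \cite{GP} and in continuum percolation \cite{DG}.

\begin{thm}[\textbf{Lipschitz continuity}]\label{main}
Assume \eqref{assume} and let $p_0\in(p_c(d),1]$. There is a constant $C=C(d,p_0,F)$ such that
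\[
|\mu_p-\mu_q|\le C|p-q|\qquad\text{for all }p,q\in[p_0,1].
\]
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. As in \cite{CNN}, no moment of $F$ is assumed to be finite.

\subsection{Outline of the proof}
The proof in \cite{CNN} truncates the weights at $(\log n)^3$ and shows that this preserves the limit. It then differentiates in $p$, bounds the influence of each edge by an effective radius, and sums these radii along a geodesic. We compare two nearby parameters directly. By compactness, it suffices to treat $p<q$ close to a given $s\in[p_0,1]$.

\medskip\noindent\textbf{Step 1 (The same good boxes for all nearby parameters)}: We fix a scale at which boxes are very likely to be well connected for the single parameter $s$. We then also declare a box bad if it contains an edge with $\nu_e$ large or with $U_e$ close to $s$. Bad boxes remain rare. Inside a good box the weights are bounded, and the $p$-open and $q$-open edges are the same.

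\medskip\noindent\textbf{Step 2 (Repairing a path)}: Take a nearly optimal $q$-open path $\gamma$ and lower the parameter to $p$. Edges close only inside clusters of bad boxes. A cluster $B$ loses an edge with conditional probability $O((q-p)|B|)$, and going around it costs $O(|B|)$. The expected cost of repairing $\gamma$ is therefore at most a constant times
\[
(q-p)\sum_{B\text{ met by }\gamma}|B|^2 .
\]

\noindent\textbf{Step 3 (Linear bound by counting)}: A union bound shows that, with probability at least $9/10$, every path with $L$ vertices starting near the origin meets at most $2^{-m}L$ bad clusters of size $m$, for every $m$. The sum above is then at most $6L$.

\medskip
Several of these ideas come from earlier work. Going around bad clusters along their boundaries is the method of Antal and Pisztora \cite{AP}, applied to the comparison of time constants in \cite{GMPT,Dem}. Locating the bypasses before revealing which edges close is the strategy of \cite{CD}, whose proof is the closest to ours. Step 3 is an elementary case of the greedy lattice animal bounds of \cite{CGGK}. These were applied to cluster sizes in \cite{FN}, and \cite{CNN} likewise treats each size separately. Our contribution is the observation that the boxes of Step 1 and the count of Step 3 together make a single scale sufficient.

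Apart from the facts that define $\mu_p$, we quote three classical results: Lemmas \ref{unique}, \ref{kesten} and \ref{boundary}. The first two are needed without any rate of convergence or uniformity in $p$, and the third is deterministic.

\subsection{Notation} The following conventions are used throughout.

$\bullet$ \textit{Boxes and distances}. We write $\Lambda_t(x):=(x+[-t,t]^d)\cap\Z^d$. The edges of a box are those with both endpoints in it. Diameters are measured in $\|\cdot\|_\infty$, and $\rmd_1$ is the $\ell^1$-distance.

$\bullet$ \textit{Walks and paths}. A \textbf{walk} is a finite sequence in $\Z^d$ whose consecutive terms are equal or nearest neighbors. A \textbf{path} is a walk with distinct terms. When concatenating paths we erase loops, which only removes edges.

$\bullet$ \textit{Connectivity and boundary}. Connectedness refers to nearest-neighbor steps, and $*$-connectedness to steps of $\ell^\infty$-length one. For a finite $B\subset\Z^d$, let $\operatorname{ext}B$ be the infinite component of $\Z^d\setminus B$, and let $\partial B$ be the set of points of $\operatorname{ext}B$ that have a nearest neighbor in $B$.

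\subsection{Organization}
Section \ref{sec:ing} defines the good boxes and establishes the estimates of Steps 1--3. Section \ref{sec:proof} deduces Theorem \ref{main}. The deterministic construction of the bypasses is in Appendix \ref{app}.

\section{Main ingredients of the proof}\label{sec:ing}
Throughout this section, $s\in[p_0,1]$ is fixed.

\subsection{Good boxes}
We use the local uniqueness of large clusters in supercritical percolation. It follows from \cite[Theorem 3.1]{Pis} and \cite{GrM} for $d\ge3$, and from \cite[Theorem 5]{PP} for $d=2$; see also \cite[Theorem 7.68 and Lemma 7.104]{Gri}.

\begin{lem}\label{unique}
Let $s>p_c(d)$. The probability that the $s$-open subgraph of $\Lambda_{4N}(0)$ has two distinct components of diameter at least $N$ tends to $0$ as $N\to\infty$.
\end{lem}

Given an integer $N\ge1$ and $z\in\Z^d$, set
\[
Q_z:=\big(2Nz+[-N,N)^d\big)\cap\Z^d,\qquad Q_z^+:=\Lambda_{4N}(2Nz),
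\]
and let $V$ be the number of edges of $Q_z^+$. We call the indices $z$ \textbf{sites}. The boxes $Q_z$ partition $\Z^d$, and we write $\bar u$ for the site with $u\in Q_{\bar u}$. The map $u\mapsto\bar u$ sends a path $\gamma$ to a walk $\bar\gamma$ with the same number of terms. A vertex $u$ has an \textbf{arm} if an $s$-open path inside $\Lambda_N(u)$ joins $u$ to a vertex at $\ell^\infty$-distance $N$ from $u$.

\begin{defin}\label{good}
Given $\delta,\lambda>0$, a site $z$ is \textbf{good} if
\begin{itemize}
\item[(i)] some vertex of $Q_z$ has an arm;
\item[(ii)] the $s$-open subgraph of $Q_z^+$ has at most one component of diameter at least $N$;
\item[(iii)] every edge $e$ of $Q_z^+$ satisfies $|U_e-s|>2\delta$ and $\nu_e\le\lambda$.
\end{itemize}
Otherwise $z$ is \textbf{bad}. A \textbf{bad cluster} is a connected component of the set of bad sites.
\end{defin}

We now fix the constants. Put $\alpha:=(240\,d^2\,5^d)^{-1}$ and $\eta:=\alpha^{5^d}$. Using Lemma \ref{unique}, first choose $N$ so large that (ii) fails with probability at most $\eta/3$ and
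\begin{equation}\label{near}
\pr\big(\rmd_1(0,\kC_{p_0})\ge N\big)\le\eta/3 .
\end{equation}
Every vertex of $\kC_{p_0}$ has an arm, so (i) also fails with probability at most $\eta/3$. Next choose $\delta\in(0,p_0/2)$ and $\lambda$ such that $V\big(4\delta+F((\lambda,\infty))\big)\le\eta/3$. Each site is then bad with probability at most $\eta$.

The state of $z$ depends only on the edges of $Q_z^+$. Any finite set $A$ of sites contains at least $5^{-d}|A|$ sites from one class modulo $5\Z^d$, and their boxes $Q_z^+$ are disjoint. Hence
\begin{equation}\label{allbad}
\pr(\text{all sites of $A$ are bad})\le\alpha^{|A|}.
\end{equation}

For the rest of this section, we fix $p<q$ in the interval
\[
I_s:=[s-\delta,s+\delta]\cap[p_0,1].
\]

\begin{lem}\label{link}
Let $z$ be a good site.
\begin{itemize}
\item[(a)] In $Q_z^+$, the $p$-open, $s$-open and $q$-open edges are the same. In particular, every vertex of $\kC_q\cap Q_z$ has an arm.
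\item[(b)] If $\|z'-z\|_\infty\le1$ and $u,v\in Q_z\cup Q_{z'}$ have arms, then a $p$-open path inside $Q_z^+$ joins $u$ to $v$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\Lambda_N(u)\subset Q_z^+$ whenever $\|\bar u-z\|_\infty\le1$. Thus (a) follows from (iii). In (b), both arms lie in $Q_z^+$ and have diameter at least $N$. By (ii) they belong to the same $s$-open component of $Q_z^+$, which is $p$-open by (a).
\end{proof}

\subsection{Bad clusters along a walk}
Call a site $z$ \textbf{safe} if, for all integers $m,L\ge1$, every walk with $L$ terms starting at $z$ meets at most $2^{-m}L$ bad clusters of size at least $m$.

\begin{lem}\label{count}
Each site is safe with probability at least $9/10$.
\end{lem}
\begin{proof}
Suppose that $z_0$ is not safe. Then, for some $m,k\ge1$, a walk from $z_0$ with fewer than $2^mk$ terms meets $k$ distinct bad clusters of size at least $m$. Let $z_1,\dots,z_k$ be the sites at which it first enters them, in order of visit. Then
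\begin{equation}\label{steps}
\sum_{i=1}^k\|z_i-z_{i-1}\|_1\le2^mk .
\end{equation}
In the cluster of $z_i$, choose a connected set $A_i\ni z_i$ of exactly $m$ sites. The sets $A_i$ are disjoint, so their union consists of $mk$ bad sites.

The number of sequences satisfying \eqref{steps} is at most
\begin{align*}
\sum_{z_1,\dots,z_k\in\Z^d}\exp\Big(k-2^{-m}\sum_{i=1}^k\|z_i-z_{i-1}\|_1\Big)
&=\exp(k)\Big(1+\frac{2}{\exp(2^{-m})-1}\Big)^{dk}\\
&\le 3^k(1+2^{m+1})^{dk}\le(3\cdot5^d)^{mk}.
\end{align*}
Given $z_i$, there are at most $(2d)^{2m}$ choices for $A_i$, because a spanning tree of $A_i$ can be traversed from $z_i$ in $2(m-1)$ nearest-neighbor steps. Since $3\cdot5^d(2d)^2\alpha=1/20$, the union bound and \eqref{allbad} give
\[
\pr(z_0\text{ is not safe})\le\sum_{m,k\ge1}20^{-mk}\le\sum_{m,k\ge1}20^{-(m+k-1)}=\frac{20}{361}<\frac1{10}.\qedhere
\]
\end{proof}

\begin{lem}\label{safe}
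Let $z$ be a safe site.
\begin{itemize}
\item[(a)] Every bad cluster $B$ is finite and satisfies $z\in\operatorname{ext}B$. In particular, $z$ is good.
\item[(b)] The bad clusters $B$ met by a walk with $L$ terms starting at $z$ satisfy $\sum_B|B|^2\le6L$.
\end{itemize}
\end{lem}
\begin{proof}
Any bad cluster $B$ is met by some walk from $z$, say with $L$ terms. Then $|B|<m$ as soon as $2^m>L$, so $B$ is finite. Now let $m=|B|$ and suppose that $z\notin\operatorname{ext}B$. Both half-lines $\{z+j\eb_1:j\ge0\}$ and $\{z-j\eb_1:j\ge0\}$ must meet $B$. As $B$ has diameter at most $m-1$, the walk $(z+j\eb_1)_{0\le j<m}$ meets $B$. This is impossible since $2^{-m}m<1$, and (a) follows. Part (b) holds because $\sum_{m\ge1}m^22^{-m}=6$.
\end{proof}

\subsection{The effect of closing edges}
An edge $e$ is \textbf{lost} if $p<U_e\le q$. A bad cluster $B$ is \textbf{damaged} if some lost edge has an endpoint in $Q_B:=\bigcup_{z\in B}Q_z$. For a path $\gamma$, let $\kB(\gamma)$ be the set of finite bad clusters met by $\bar\gamma$, and put
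\[
X(\gamma):=\sum_{B\in\kB(\gamma)}|B|\,\1_{\{B\text{ is damaged}\}} .
\]
This quantity bounds the cost of making $\gamma$ $p$-open.

\begin{prop}\label{bypass}
Let $\gamma$ be a $q$-open path between $a,b\in\kC_q$. If $\bar a$ and $\bar b$ are safe, then
\[
\rmT_p(a,b)\le\nu(\gamma)+2d\lambda V\,X(\gamma).
\]
\end{prop}

The proof is in Appendix \ref{app}. The factor $q-p$ in Theorem \ref{main} comes from the next lemma. Let $\kF$ be the $\sigma$-field generated by the variables $\nu_e$, $\1_{\{U_e\le q\}}$ and $\1_{\{|U_e-s|\le2\delta\}}$, as $e$ ranges over all edges.

\begin{lem}\label{damage}
Let $\gamma$ be an $\kF$-measurable random path. With probability at least $9/10$,
\begin{equation}\label{markov}
X(\gamma)\le\frac{10V(q-p)}{\delta}\sum_{B\in\kB(\gamma)}|B|^2 .
\end{equation}
\end{lem}
\begin{proof}
Condition (iii) of Definition \ref{good} is $\kF$-measurable, and when it holds, ``$s$-open'' can be replaced by ``$q$-open'' in (i) and (ii). So the set of good sites is $\kF$-measurable, and hence so is $\kB(\gamma)$.

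An edge $e$ can be lost only on the event $\{s-2\delta\le U_e\le q\}\in\kF$. On this event, the conditional law of $U_e$ given $\kF$ is uniform on $[s-2\delta,q]$, a subinterval of $[0,1]$ of length at least $\delta$. Thus $\pr(e\text{ is lost}\mid\kF)\le(q-p)/\delta$. At most $V|B|$ edges have an endpoint in $Q_B$, so
\[
\E[X(\gamma)\mid\kF]\le\frac{V(q-p)}{\delta}\sum_{B\in\kB(\gamma)}|B|^2 .
\]
The claim follows from Markov's inequality, applied conditionally on $\kF$.
\end{proof}

\section{Lipschitz continuity of the time constant: Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Length of nearly optimal paths}
Assumption \eqref{assume} enters only through the following result of Kesten, applied to the finite weights $(\nu_e)$.

\begin{lem}[{\cite[Proposition 5.8]{Kes}}]\label{kesten}
Under \eqref{assume}, there is $c=c(d,F)>0$ such that
\[
\lim_{\ell\to\infty}\pr\big(\text{some path $\pi$ starting at $0$ has at least $\ell$ edges and }\nu(\pi)<c\ell\big)=0 .
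\]
\end{lem}

\subsection{Comparison of nearby parameters}

\begin{prop}\label{local}
Let $s\in[p_0,1]$, take $N,V,\delta,\lambda$ as in Section \ref{sec:ing}, and set $K_s:=120\,d\lambda V^2/(c\delta)$. For all $p<q$ in $I_s$,
\[
0\le\mu_p-\mu_q\le K_s(\mu_q+1)(q-p).
\]
\end{prop}
\begin{proof}
Fix $\varepsilon\in(0,1/2)$. For $n\ge1$, put
\[
x:=2Nn\eb_1,\qquad a:=[0]_q,\qquad b:=[x]_q,\qquad \ell:=\lceil 2Nn(\mu_q+1)/c\rceil .
\]
In a fixed enumeration of all paths, let $\gamma$ be the first $q$-open path from $a$ to $b$ such that $\nu(\gamma)\le\rmTp_q(0,x)+1$. This path is $\kF$-measurable. Consider the events
\begin{align*}
\kE_1&:=\{\text{the sites $0$ and $n\eb_1$ are safe}\},\\
\kE_2&:=\{\rmd_1(0,\kC_{p_0})<N\text{ and }\rmd_1(x,\kC_{p_0})<N\},\\
\kE_3&:=\{\gamma\text{ satisfies \eqref{markov}}\},\\
\kE_4&:=\{|\rmTp_t(0,x)-2Nn\mu_t|\le2Nn\varepsilon\text{ for }t=p,q\},\\
\kE_5&:=\{\text{every path $\pi$ starting in $Q_0$ with $\nu(\pi)<c\ell$ has fewer than $\ell$ edges}\}.
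\end{align*}
By Lemma \ref{count}, \eqref{near} and Lemma \ref{damage}, the first three fail with probability at most $2/10$, $1/10$ and $1/10$, respectively. By \eqref{limit} and Lemma \ref{kesten}, the last two have probability tending to $1$, as $Q_0$ is a fixed finite set. So for all large $n$ the five events occur together with positive probability. We work on their intersection.

Since $\kC_{p_0}\subset\kC_p\subset\kC_q$, the event $\kE_2$ places $a$ and $[0]_p$ in $\kC_q\cap Q_0$, and places $b$ and $[x]_p$ in $\kC_q\cap Q_{n\eb_1}$. The sites $0$ and $n\eb_1$ are safe, hence good. Lemma \ref{link} and condition (iii) therefore show that $\rmT_p([0]_p,a)$ and $\rmT_p(b,[x]_p)$ are at most $\lambda V$. Together with $\rmT_q\le\rmT_p$ and Proposition \ref{bypass}, this gives
\[
\rmTp_q(0,x)\le\rmT_p(a,b)\le\rmTp_q(0,x)+1+2d\lambda V X(\gamma),\qquad |\rmTp_p(0,x)-\rmT_p(a,b)|\le2\lambda V .
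\]
By $\kE_4$, we have $\nu(\gamma)\le2Nn(\mu_q+\varepsilon)+1<c\ell$. By $\kE_5$, the walk $\bar\gamma$, which starts at the safe site $0$, then has at most $\ell$ terms. Lemma \ref{safe}(b) and $\kE_3$ yield $X(\gamma)\le60V(q-p)\ell/\delta$. Therefore
\[
-2\lambda V\le\rmTp_p(0,x)-\rmTp_q(0,x)\le2\lambda V+1+K_s(q-p)\,c\ell .
\]
Dividing by $2Nn$ and using $\kE_4$ again, we obtain the deterministic inequalities
\[
-2\varepsilon-\frac{\lambda V}{Nn}\le\mu_p-\mu_q\le2\varepsilon+\frac{2\lambda V+1}{2Nn}+K_s(q-p)\frac{c\ell}{2Nn}
\]
for all large $n$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Each $I_s$ is a neighborhood of $s$ in the compact set $[p_0,1]$, so the relative interiors of finitely many of them, $I_{s_1},\dots,I_{s_r}$, cover $[p_0,1]$. Given $p<q$ in $[p_0,1]$, we can thus split $[p,q]$ into finitely many intervals, each contained in some $I_{s_i}$, and apply Proposition \ref{local} to each. The lower bounds show that $t\mapsto\mu_t$ is non-increasing on $[p_0,1]$. The upper bounds then add up to
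\[
0\le\mu_p-\mu_q\le C(q-p),\qquad C:=(\mu_{p_0}+1)\max_{1\le i\le r}K_{s_i}.
\]
This constant depends only on $d$, $p_0$ and $F$. \qed

\appendix
\section{Construction of bypasses: Proof of Proposition \ref{bypass}}\label{app}

We need one geometric fact. It is due to Deuschel and Pisztora \cite{DP}, and an elementary proof is given in \cite[Lemma 2]{Tim}.

\begin{lem}\label{boundary}
If $B\subset\Z^d$ is finite and connected, then $\partial B$ is $*$-connected.
\end{lem}

\begin{proof}[Proof of Proposition \ref{bypass}]
Let $B$ be a bad cluster. By Lemma \ref{safe}(a), it is finite and $\bar a,\bar b\in\operatorname{ext}B$. Let $S(B)$ be the set of $p$-open edges of the boxes $Q_z^+$, $z\in\partial B$. The sites of $\partial B$ are good and there are at most $2d|B|$ of them, so
\begin{equation}\label{shell}
\sum_{e\in S(B)}\nu_e\le2d\lambda V|B| .
\end{equation}

We claim that any $q$-open path $\pi$ from $a$ to $b$ can be replaced by another, each edge of which either lies in $S(B)$ or is an edge of $\pi$ with no endpoint in $Q_B$. If $\pi$ avoids $Q_B$, there is nothing to prove. Otherwise, let $u$ be the vertex of $\pi$ just before its first visit to $Q_B$, and $v$ the vertex just after its last visit. The pieces of $\pi$ from $a$ to $u$ and from $v$ to $b$ avoid $Q_B$, so $\bar u,\bar v\in\partial B$. By Lemma \ref{boundary}, there are sites $z_0,\dots,z_k\in\partial B$, with $k\ge1$, such that
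\[
z_0=\bar u,\qquad z_k=\bar v,\qquad\|z_i-z_{i-1}\|_\infty\le1\quad(1\le i\le k).
\]
The vertices $u_0:=u$ and $u_k:=v$ lie in $\kC_q$, so they have arms by Lemma \ref{link}(a). For $0<i<k$, condition (i) provides a vertex $u_i\in Q_{z_i}$ with an arm. By Lemma \ref{link}(b), each $u_{i-1}$ is joined to $u_i$ by edges of $S(B)$. Substituting these connections for the piece of $\pi$ between $u$ and $v$ proves the claim.

Starting from $\gamma$, apply the claim to the damaged clusters $B_1,\dots,B_j$ of $\kB(\gamma)$, one after another. Each edge of the resulting path $\gamma'$ either lies in some $S(B_i)$, or is an edge of $\gamma$ with no endpoint in any $Q_{B_i}$. Edges of the first kind are $p$-open by definition. Edges of the second kind are also $p$-open. Indeed, a lost edge of $\gamma$ with an endpoint $w$ is an edge of $Q_{\bar w}^+$, so $\bar w$ is bad by Lemma \ref{link}(a), and its cluster is one of the $B_i$. Hence $\gamma'$ is $p$-open. It uses each edge at most once, so \eqref{shell} gives
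\[
\rmT_p(a,b)\le\nu(\gamma')\le\nu(\gamma)+2d\lambda V\sum_{i=1}^j|B_i|=\nu(\gamma)+2d\lambda V\,X(\gamma).\qedhere
\]
\end{proof}

\end{document}
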